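\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\title{Why things fall in a quantum magnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Dreyer's Internal Relativity, bodies attract because they distort an order parameter, and the gravitational mass of a body is the flux of this distortion. The existing derivation of Newton's law replaces the underlying quantum system by a Laplace equation. We remove this step. For the three-dimensional spin-$\frac12$ XY model, including its ground state, we prove Newton's law up to constant factors for static bodies of arbitrary strength. Along a lattice axis a body and its mirror image have a binding energy of order $1/r$ and attract with a force of order $1/r^2$. For a cubic-symmetric body with flux mass $m$ the binding energy is at least $m^2/[36(r+2)]$. For quantum rotors the $1/r$ law holds for any two bodies and in every direction. We use neither spin-wave theory nor an expansion in the coupling.
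\end{abstract}

\section{Introduction}\label{sec:intro}
A theory of emergent gravity has two tasks. It has to name a quantum system without gravitational degrees of freedom, and it has to show that bodies in this system attract nevertheless. The second task is usually carried out in an effective description, in which the system has already been replaced by a classical field or by free quasiparticles. Whether the original system agrees is then left open.

Internal Relativity is a case in point. Dreyer \cite{D07} obtains Newton's law, and a formula for the gravitational mass, by assuming that the order parameter is harmonic outside the bodies. His later paper \cite{D12} starts from the same assumption. Similar forces between defects in ordered media have been computed in spin-wave theory or to second order in the coupling \cite{PHWL,HT}.

The rigorous results known to us are of two kinds. The first kind concerns correlations in the undisturbed system, and so applies to infinitesimally weak bodies. It includes infrared bounds \cite{FSS,DLS}, constraints on decay exponents in quantum magnets \cite{Koma}, and precise asymptotics in the classical Villain model \cite{DW}. The second kind applies to bodies of any strength. It gives the sign of the interaction \cite{Gal,BLU,KK,Ba07} or the convexity of the potential \cite{Ba86}, but not its range.

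Here we determine the range at finite coupling. We work in the three-dimensional version of the spin model that serves as the quantum example in \cite{D07}. The proof rests on two inequalities which, to our knowledge, are new. One bounds the binding energy from below by the energy of the current that a single body induces. The other bounds it from above by linear response.

Section \ref{sec:ir} recalls the claim to be tested. Section \ref{sec:examples} introduces the two models and the published facts that we use. Section \ref{sec:gravity} contains the theorems and their proofs. Section \ref{sec:disc} describes what remains open.

\section{Internal Relativity}\label{sec:ir}
The argument of \cite{D07} involves a ground state with order parameter $\theta_0$, its excitations, and bodies near which $\theta$ differs from $\theta_0$. The free energy is taken to be $\int(\nabla\theta)^2$, and the bodies enter as boundary conditions. Electrostatics then gives a force $m_1m_2/r^2$, with
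\begin{equation}\label{eq:dreyer}
m\simeq\int_{\partial C}\nabla\theta\cdot d\sigma .
\end{equation}

In a quantum magnet none of this is automatic. There is no classical field $\theta$, and the excitations interact with no small parameter. A strong body is not described by linear response. It could be screened, so that the force has a shorter range, and no known inequality excludes a longer range either. We shall establish the following.

\begin{description}
\item[Claim] In the ordered phase, the flux (\ref{eq:dreyer}) is a well defined and strictly positive property of a body. Bodies that tilt the order parameter in the same sense attract, and the attraction has exactly the Newtonian range.
\end{description}

The precise version is given in Theorems \ref{th:spin} and \ref{th:rotor}.

\section{Examples}\label{sec:examples}
Our first example has a spin $\frac12$ on every site of $\mathbb Z^3$. Write $X_x=S^1_x$ and $Y_x=S^2_x$, and for neighbors $x,z$ put
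\[
K_{xz}=X_xX_z+Y_xY_z,\qquad I_{xz}=X_xY_z-Y_xX_z .
\]
For classical unit spins these would be $\cos(\theta_z-\theta_x)$ and $\sin(\theta_z-\theta_x)$. Thus the current $I$ is the lattice version of $\nabla\theta$. In a finite region $\Lambda$ the Hamiltonian is
\begin{equation}\label{eq:H}
H_\Lambda(h)=-\sum_{\langle xz\rangle\subset\Lambda}K_{xz}-\sum_{x\in\Lambda}u_xX_x-\sum_{x\in\Lambda}h_xY_x ,
\end{equation}
where $u_x$ is half the number of neighbors of $x$ outside $\Lambda$. This boundary field results from freezing the outside spins with an infinite $X$-field \cite{BLU}. It imposes the vacuum $\theta_0=0$.

A \emph{body} is a nonzero, finitely supported function $h\ge0$. It pulls $\theta$ towards $\pi/2$, with total strength $q=\sum_xh_x$. Its size, shape and strength are arbitrary.

Let $F_\Lambda(h)=-\beta^{-1}\log\tr e^{-\beta H_\Lambda(h)}$, with $0<\beta\le\infty$. In the eigenbasis of the $Y_x$ the matrix $-H_\Lambda$ is irreducible and has nonnegative off-diagonal entries. The ground state in finite volume is therefore unique, and inequalities proved for finite $\beta$ persist at $\beta=\infty$. We define
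\[
f_\Lambda(h)=F_\Lambda(0)-F_\Lambda(h),\qquad y_x=\langle Y_x\rangle_h,\qquad
\chi_\Lambda(x,z)=\frac{\partial y_x}{\partial h_z}\Big|_{h=0}.
\]
The \emph{binding energy} of two bodies is
\[
B_\Lambda(h,h')=f_\Lambda(h+h')-f_\Lambda(h)-f_\Lambda(h').
\]

The identity $\langle[H,S^3_x]\rangle=0$ reads
\begin{equation}\label{eq:cons}
\sum_{z\sim x}\langle I_{xz}\rangle=u_xy_x-h_x\langle X_x\rangle .
\end{equation}
Hence every closed surface that surrounds the body and stays away from the boundary is crossed by the same inward flux,
\begin{equation}\label{eq:mass}
m_\Lambda(h)=\sum_xh_x\langle X_x\rangle_h .
\end{equation}
This is the mass (\ref{eq:dreyer}).

As a tool we also use the model on a torus $\mathbb T$ of even side $L$, with $u_x=\varepsilon>0$ everywhere. Its free energy at $h=0$ is denoted by $F_0(\varepsilon)$. The spontaneous magnetization is
\[
m_0=\lim_{\varepsilon\downarrow0}\liminf_{L\to\infty}\langle X_0\rangle_{h=0}.
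\]
It is positive in the ground state and at low temperature, because there is long-range order \cite{DLS,KLS,KT}. We write $G$ for the Green function of the lattice Laplacian on $\mathbb Z^3$, so that $0<G(x)\le C/(1+|x|)$. On the torus, the Green function without the zero mode is $G_L$, and $G_L\to G$ pointwise.

We use four published facts.

\begin{description}
\item[(GG)] \emph{Griffiths--Ginibre inequalities} \cite{Gal,BLU}. On any finite graph with $u,h\ge0$, the expectation $y_x$ is nondecreasing in each $h_z$ and nonincreasing in each $u_z$. The expectation $\langle X_x\rangle$ is nondecreasing in each $u_z$.

\item[(LY)] \emph{Lee--Yang theorem} \cite{SF,Dun}. For real $u$, $\tr e^{-\beta H(h)}\ne0$ if $\re h_x>0$ for all $x$.

\item[(RP)] \emph{Reflection positivity} \cite{DLS}. Represent $X$ and $Y$ by real matrices. Let $\Theta$ be a reflection of $\mathbb T$ in planes between sites. Let $V,W$ be real symmetric perturbations supported in the left and right half respectively. Then the free energies of the perturbed systems obey
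\[
2F[V+W]\ge F[V+\Theta V]+F[\Theta W+W].
\]

\item[(GD)] \emph{Gaussian domination} \cite{FSS,DLS}. On $\mathbb T$, at $h=0$, add the term $-\sum_x(\phi^1_xX_x+\phi^2_xY_x)$, with real fields of mean values $\bar\phi^1,\bar\phi^2$. The resulting free energy is at least
\[
F_0(\varepsilon')-\tfrac12\sum_{i=1,2}(\phi^i,G_L\phi^i),\qquad \varepsilon'=\big|(\varepsilon+\bar\phi^1,\bar\phi^2)\big| .
\]
\end{description}

Our second example is the quantum rotor model. Here $X_x=\cos\theta_x$ and $Y_x=\sin\theta_x$ act on $L^2(S^1)$. The term $-\frac U2\sum_x\partial^2_{\theta_x}$, with $U>0$, is added to (\ref{eq:H}), and $u_x$ is the full number of outside neighbors. For small $U$ the ground state is ordered \cite{WPS}.

Slice imaginary time into steps $\tau$, with the normalized kernel $\exp[\cos(\theta-\theta')/U\tau]$. This exhibits the rotor model as a limit of classical ferromagnetic plane rotators. The four facts hold for these \cite{KPV,Dun,LS,FSS} and pass to the limit, (LY) by Hurwitz's theorem.

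\section{Gravity}\label{sec:gravity}
For odd $r$ let $\Theta_r$ be the reflection in the plane $x_1=r/2$. The binding energy of a body with its mirror image, and the attractive force between them, are
\[
B(r)=B(h,\Theta_rh),\qquad \Phi(r)=\tfrac12\,[B(r)-B(r+2)].
\]
We call a body \emph{symmetric} if it has the symmetry of the cube about the origin. Its mirror image is then an identical body at distance $r$. The translate of $h'$ by $x$ is written $h'(\cdot-x)$.

\begin{theorem}\label{th:spin}
Consider the spin-$\frac12$ model at any $\beta\le\infty$ for which $m_0>0$. The limits $f$, $B$, $m$, $\chi$ exist as $\Lambda\uparrow\mathbb Z^3$, and the following statements hold.
\begin{enumerate}
\item[(a)] The mass of every body is strictly positive, is nondecreasing in $h$, and satisfies $m(h)\ge m_0q-(h,Gh)$.

\item[(b)] For any two bodies,
\[
0\le B(h,h')\le\sum_{x,z}h_xh'_z\,\chi(x-z),
\]
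and, with a numerical constant $C$,
\[
\frac{m_0^2}{36(|x|_1+3)}\le\chi(x)\le\frac{C}{1+|x|}.
\]

\item[(c)] If $h$ is symmetric and supported in $|x|_\infty<r/2$, then
\[
B(r)\ge\frac{m(h)^2}{36(r+2)} .
\]

\item[(d)] For every body there are constants $0<c_h\le C_h$ such that, for all large odd $r$,
\[
\frac{c_h}{r}\le B(r)\le\frac{C_h}{r},\qquad \frac{c_h}{r^2}\le\Phi(r)\le\frac{C_h}{r^2}.
\]
If $h$ is symmetric and $(h,Gh)\le m_0q/2$, then $c_h/m(h)^2$ and $C_h/m(h)^2$ can be chosen to depend only on $m_0$. For two different bodies that both occupy the origin, $B(h,h'(\cdot-re_1))$ also lies between two positive multiples of $1/r$ for large odd $r$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:rotor}
Theorem \ref{th:spin} holds for the rotor model, with $72$ in place of $36$. Moreover, for any two bodies there are constants $0<c\le C$ such that
\[
\frac{c}{|x|}\le B\big(h,h'(\cdot-x)\big)\le\frac{C}{|x|}
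\]
for all large $|x|$, in every direction.
\end{theorem}

We prove the statements for spins first and turn to rotors at the end.

\paragraph{The vacuum.}
Add a uniform field $\varepsilon\ge0$ to $u$ in (\ref{eq:H}). Shrinking $\Lambda$ and raising $\varepsilon$ both increase $X$-fields. By (GG), $y_x$ therefore increases, and $m$ decreases, when $\Lambda$ grows or $\varepsilon$ is lowered. Since $y_x=0$ at $h=0$, we also have $y_x\ge0$, and $\chi_\Lambda$ is nonnegative and increases with $\Lambda$. Furthermore
\[
f(h)=\int_0^1\sum_xh_x\,y_x(th)\,dt .
\]
So the limits exist and do not depend on how $\Lambda$ grows. They are invariant under the lattice symmetries, and the limit $\Lambda\uparrow\mathbb Z^3$ of $y$, $f$ and $m$ commutes with $\varepsilon\downarrow0$. That $\chi$ is finite will follow from (\ref{eq:IR}).

\begin{lemma}\label{lem:torus}
The torus values of $f$ and $m$ converge to the same limits when first $L\to\infty$ and then $\varepsilon\downarrow0$.
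\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ and a cube $\Lambda$ well inside $\mathbb T$, and set $y^\Lambda=0$ outside $\Lambda$. Freezing $\mathbb T\setminus\Lambda$ and using (GG) gives $y^\Lambda\le y^{\mathbb T}$ and $m_{\mathbb T}\le m_\Lambda$. Summing (\ref{eq:cons}) over all sites gives
\[
m_{\mathbb T}=\varepsilon\sum_xy^{\mathbb T}_x,\qquad m_\Lambda=\varepsilon\sum_xy^\Lambda_x+b_\Lambda ,
\]
where $b_\Lambda\ge0$ is the contribution of the boundary field. Hence
\[
0\le\varepsilon\sum_x(y_x^{\mathbb T}-y_x^\Lambda)=m_{\mathbb T}-m_\Lambda+b_\Lambda\le b_\Lambda .
\]
The increasing limit $y^\infty$ of $y^\Lambda$ is summable, because $\varepsilon\sum_x y^\Lambda_x\le m_\Lambda\le q$. The term $b_\Lambda$ is at most a constant times the sum of $y^\infty$ over the outer layer of the cube, so $b_\Lambda\to0$. Thus $y$ and $m$, and with them $f$, have the same limits on cubes and tori. Now let $\varepsilon\downarrow0$.
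\end{proof}

We also note the formula
\[
B(h,h')=\int_0^1\sum_xh'_x\,[y_x(h+th')-y_x(th')]\,dt .
\]
By (GG), $B$ is nonnegative and nondecreasing in $h$. By symmetry it is nondecreasing in $h'$ as well.

\paragraph{The mass.}
At $\varepsilon=0$, equation (\ref{eq:cons}) gives $m_\Lambda=\sum_xu_xy_x$. So $m$ is nondecreasing in $h$.

On the torus apply (GD) with $\phi^1=-h$ and $\phi^2=h$. This Hamiltonian is $H(h)+\sum_x h_xX_x$. By the variational principle its free energy is at most $F(h)+m_{\mathbb T}$, and $F(h)\le F_0(\varepsilon)$. Therefore
\[
m_{\mathbb T}\ge F_0(\varepsilon')-F_0(\varepsilon)-(h,G_Lh).
\]
Here $L^3(\varepsilon-\varepsilon')\to q$ as $L\to\infty$. The derivative $-F_0'=L^3\langle X_0\rangle$ is nondecreasing in the field, so the lower limit of $F_0(\varepsilon')-F_0(\varepsilon)$ is at least $m_0q$. Lemma \ref{lem:torus} gives $m\ge m_0q-(h,Gh)$.

Every body dominates a point body $a\delta_z$ with $0<a<m_0/G(0)$, and such a point body has positive mass. This proves (a).

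Next take $\phi^1=0$ and $\phi^2=h$. Now $L^3(\varepsilon'-\varepsilon)\to0$, and (GD) gives $f_\Lambda(h)\le f(h)\le\frac12(h,Gh)$. Replacing $h$ by $th$ and letting $t\to0$ yields the infrared bound in the form
\begin{equation}\label{eq:IR}
(h,\chi h)\le(h,Gh)\qquad\text{for }h\ge0 .
\end{equation}

\paragraph{The attraction is at least Newtonian.}
The idea is to probe a single body with a twist of the kind used in the Mermin--Wagner argument. Reflection positivity then shows that the mirror image does at least as well as any such probe.

\begin{lemma}\label{lem:lower}
On the torus, let $h$ be supported in the left half for a reflection $\Theta$ as in (RP). Then
\[
B_{\mathbb T}(h,\Theta h)\ge2\sum_{e}\langle I_e\rangle_h^2 ,
\]
where $e$ runs over the bonds inside the right half and the expectation is taken in the presence of $h$ alone.
\end{lemma}

\begin{proof}
On these bonds replace $K_e$ by
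\[
K_e(\alpha_e)=\cos\alpha_e\,K_e+\sin\alpha_e\,I_e .
\]
Call this perturbation $W$, and let $V=-\sum_x h_xY_x$. Both are real in the representation used in (RP).

With $S^\pm=X\pm iY$ we have $K_{xz}(\alpha)=\frac12(e^{-i\alpha}S^-_xS^+_z+\text{h.c.})$. In the eigenbasis of the $S^3_x$, the untwisted $-H(0)$ has nonnegative off-diagonal entries, and a twist only multiplies these by phases. Expanding the trace gives the diamagnetic inequality $F[\Theta W+W]\ge F[0]$. Together with (RP) this implies
\[
B_{\mathbb T}(h,\Theta h)=2F[V]-F[V+\Theta V]-F[0]\ge2\big(F[V]-F[V+W]\big).
\]
Since $\|K_e''(\alpha)\|=\|K_e\|=\frac12$, Taylor's formula and the variational principle give
\[
F[V+W]\le F[V]-\sum_e\alpha_e\langle I_e\rangle_h+\tfrac14\sum_e\alpha_e^2 .
\]
Choose $\alpha_e=2\langle I_e\rangle_h$.
\end{proof}

Let $h$ be as in (c), and take $n\ge(r+1)/2$. By (\ref{eq:cons}) the flux into the cube $|x|_\infty\le n$ is $m_{\mathbb T}+O(\varepsilon n^3)$. By symmetry, one sixth of it passes through the $(2n+1)^2$ bonds that leave the cube in the direction $e_1$. For large $L$ these bonds lie in the right half, and they are distinct for different $n$.

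Apply the Cauchy--Schwarz inequality on each face, for finitely many $n$. Then take the limits of Lemma \ref{lem:torus} and let the number of faces grow. We obtain
\[
B(r)\ge2\Big(\frac m6\Big)^2\sum_{n\ge(r+1)/2}\frac1{(2n+1)^2}\ge\frac{m^2}{36(r+2)} .
\]
This proves (c).

\paragraph{The attraction is at most linear response.}
For Ising spins such a bound follows from the Griffiths--Hurst--Sherman inequality. We show that the Lee--Yang property alone is enough. The next lemma is a bilinear counterpart of Newman's Gaussian bound \cite{New}. Determinantal representations were used for related estimates by Knese \cite{Kne}.

\begin{lemma}\label{lem:LY}
Let $\xi,\eta$ be bounded real random variables such that $(\xi,\eta)$ and $(-\xi,-\eta)$ have the same law. Suppose that $\mathcal L(a,b)=\mathbb E\,e^{a\xi+b\eta}$ has no zeros with $\re a>0$ and $\re b>0$. Then for $a,b\ge0$
\[
\mathcal L(a,b)\le\mathcal L(a,0)\,\mathcal L(0,b)\,e^{ab\,\mathbb E[\xi\eta]} .
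\]
\end{lemma}

\begin{proof}
Let $\Omega$ be the open right half-plane. We first show that the polynomials
\[
P_n(a,b)=\mathbb E\big[(1+a\xi/n)^n(1+b\eta/n)^n\big]
\]
have no zeros in $\Omega^2$.

Call an entire function $g$ of exponential type \emph{admissible} if it has no zeros in $\Omega\cup\{0\}$ and
\[
\limsup_{s\to+\infty}s^{-1}\log|g(s)|\ge\limsup_{s\to+\infty}s^{-1}\log|g(-s)| .
\]
An admissible function is a locally uniform limit of polynomials without zeros in $\Omega$ \cite[Chapters VII, VIII]{Lev}. For such a polynomial $p$ we have $\re(p'/p)\ge0$ in $\Omega$. So for $c\in\Omega$ the polynomial $p+cp'=cp\,(1/c+p'/p)$ again has no zeros in $\Omega$. Iterating, and using Hurwitz's theorem, we conclude that for admissible $g$
\begin{equation}\label{eq:jensen}
\big[(1+c\,\partial/n)^ng\big](0)\ne0\qquad(c\in\Omega).
\end{equation}

Fix $b\in\Omega$. Then $\mathcal L(0,b)\neq0$ by Hurwitz's theorem. Let $\xi_*$ and $\eta_*$ be the essential suprema of $\xi$ and $\eta$. By symmetry they are also those of $|\xi|$ and $|\eta|$. For $s>0$ the function
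\[
v_s(b)=s\xi_*+\eta_*\re b-\log|\mathcal L(s,b)|
\]
is nonnegative and harmonic on $\Omega$. We have $v_s(1)=o(s)$, so Harnack's inequality gives $v_s(b)=o(s)$. Thus $\mathcal L(\cdot,b)$ grows along the positive axis at the largest possible rate $\xi_*$, and it is admissible. By (\ref{eq:jensen}),
\[
\mathcal L_n(a,b)=\mathbb E\big[(1+a\xi/n)^ne^{b\eta}\big]
\]
has no zeros in $\Omega^2$.

Now fix $a\in\Omega$. Again $\mathcal L_n(a,0)\ne0$ by Hurwitz's theorem. For $s>0$,
\[
|\mathcal L_n(a,-s)|=|\mathcal L_n(-\bar a,s)|\le|\mathcal L_n(a,s)| .
\]
The equality is the symmetry of the law. The inequality holds because the polynomial $\mathcal L_n(\cdot,s)$ has no zeros in $\Omega$. So $\mathcal L_n(a,\cdot)$ is admissible, and (\ref{eq:jensen}) shows that $P_n\ne0$ on $\Omega^2$.

All monomials of $P_n$ have even total degree. Hence $P_n(-iz,-iw)$ is a real polynomial with no zeros when $z$ and $w$ both lie in the upper half-plane. By a theorem of Borcea and Br\"and\'en \cite{BB}, which rests on work of Helton and Vinnikov, any such polynomial equals $\pm\det(A_0+zA_1+wA_2)$. Here $A_0,A_1,A_2$ are real symmetric and $A_1,A_2$ are positive semidefinite.

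Since $P_n(0,0)=1$, the matrix $A_0$ is invertible. Put $M_{jk}=A_j^{1/2}A_0^{-1}A_k^{1/2}$ for $j,k=1,2$. The identity $\det(1+EF)=\det(1+FE)$ gives
\[
P_n(a,b)=\det\begin{pmatrix}1+iaM_{11}&iaM_{12}\\ ibM_{21}&1+ibM_{22}\end{pmatrix}.
\]
For real $a,b$ the matrices $R_1=(1+iaM_{11})^{-1}$ and $R_2=(1+ibM_{22})^{-1}$ have norm at most one. Taking the Schur complement,
\[
P_n(a,b)=P_n(a,0)\,P_n(0,b)\,\det(1+ab\,R_2M_{21}R_1M_{12}).
\]
We have $|\det(1+E)|\le\exp\|E\|_1$, where $\|\cdot\|_1$ is the trace norm. Also $M_{21}=M_{12}^T$. So for $a,b\ge0$ the last determinant has modulus at most $\exp(ab\tr M_{21}M_{12})$. Comparing the coefficients of $ab$ on both sides shows that $\tr M_{21}M_{12}=\mathbb E[\xi\eta]$. Finally let $n\to\infty$.
\end{proof}

For finite $\beta$, the Feynman--Kac expansion of $H_\Lambda(0)$ in the $Y$-basis defines a probability measure on paths. It is invariant under $Y\to-Y$. Take
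\[
\xi=\int_0^\beta\sum_xh_xY_x(t)\,dt,\qquad \eta=\int_0^\beta\sum_xh'_xY_x(t)\,dt .
\]
Then $\mathcal L(a,b)=e^{\beta f_\Lambda(ah+bh')}$ and $\mathbb E[\xi\eta]=\beta(h,\chi_\Lambda h')$. The function $\mathcal L$ has no zeros in $\Omega^2$ by (LY); sites without a field are included by Hurwitz's theorem. Lemma \ref{lem:LY} at $a=b=1$ gives $B_\Lambda(h,h')\le(h,\chi_\Lambda h')$. In the limit this is the first part of (b).

\paragraph{The potential.}
To turn (\ref{eq:IR}) into a pointwise bound we need an inequality of the Messager--Miracle-Sol\'e type \cite{MMS}, including diagonal planes and a boundary field. Geometric correlation inequalities for the quantum XY model are also studied in \cite{Geo}, and we claim no priority for this step.

\begin{lemma}\label{lem:MMS}
Let $\Theta$ be the reflection in a plane $x_i=k+\frac12$ or $x_i-x_j=k$, with $k\in\mathbb Z$. If $x$ and $z$ lie on the same side, then $\chi(x-z)\ge\chi(x-\Theta z)$.
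\end{lemma}

\begin{proof}
If one of the points lies on the plane there is equality. Otherwise take $\Lambda$ symmetric under $\Theta$, and pair each site $x$ on the given side with $x'=\Theta x$. On each pair use the basis
\[
|{\downarrow\downarrow}\rangle,\qquad \tfrac1{\sqrt2}\big(|{\uparrow\downarrow}\rangle+|{\downarrow\uparrow}\rangle\big),\qquad
\tfrac{-i}{\sqrt2}\big(|{\uparrow\downarrow}\rangle-|{\downarrow\uparrow}\rangle\big),\qquad |{\uparrow\uparrow}\rangle ,
\]
where the arrows refer to $S^3$. For a site $w$ on the plane use $|{\downarrow}\rangle,|{\uparrow}\rangle$. In this basis
\[
P_x=S^+_x+S^+_{x'},\qquad N_x=-i(S^+_x-S^+_{x'}),\qquad S^+_w
\]
all have nonnegative entries. The terms of $-H_\Lambda(0)$ combine as
\begin{align*}
K_{xz}+K_{x'z'}&=\tfrac14(P_xP_z^T+N_xN_z^T)+\text{transpose},\\
K_{wx}+K_{wx'}&=\tfrac12S^+_wP_x^T+\text{transpose},\\
X_x+X_{x'}&=\tfrac12(P_x+P_x^T).
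\end{align*}
Terms within the plane have nonnegative entries, and a crossing bond $K_{xx'}$ is diagonal. So $e^{-tH_\Lambda(0)}$ has nonnegative entries. The same is true of
\[
Y_x-Y_{x'}=\tfrac12(N_x+N_x^T).
\]
The time-integrated correlation of $Y_x-Y_{x'}$ with $Y_z-Y_{z'}$ is therefore nonnegative. It equals $2[\chi_\Lambda(x,z)-\chi_\Lambda(x,z')]$. Let $\Lambda\uparrow\mathbb Z^3$.
\end{proof}

The planes between sites show that $\chi$ is nonincreasing in each $|x_i|$. The diagonal planes show that $\chi(x+e_j-e_i)\ge\chi(x)$ whenever $x_i>x_j$. Repeating these moves gives
\begin{equation}\label{eq:sandwich}
\chi(|x|_1e_1)\le\chi(x)\le\chi(|x|_\infty e_1).
\end{equation}

Given $x$, let $D$ be a cube with $\lfloor|x|_\infty/3\rfloor+1$ sites on a side. Any two of its sites satisfy $|z-w|_1\le|x|_\infty$, so $\chi(z-w)\ge\chi(x)$. By (\ref{eq:IR}),
\[
\chi(x)\le|D|^{-2}(1_D,G1_D)\le\frac C{1+|x|}.
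\]

For the lower bound, apply (a), (c) and the first part of (b) to the body $a\delta_0$, and let $a\to0$. This gives $\chi(re_1)\ge m_0^2/[36(r+2)]$ for odd $r$. Take $r$ to be the odd one of $|x|_1$ and $|x|_1+1$, and use (\ref{eq:sandwich}). This completes (b).

\paragraph{The force.}
The upper bounds on the binding energies in (d) follow from (b). For the lower bounds we use that $B$ is nondecreasing in each body. We may thus replace the two bodies by equal point bodies on a common lattice line, at odd distance. To these (a) and (c) apply.

If $h$ is symmetric and $(h,Gh)\le m_0q/2$, then (a) gives $q\le2m/m_0$. In this case (b) and (c) bound $rB(r)/m^2$ on both sides, for large $r$, by constants that depend only on $m_0$.

It remains to bound $\Phi$. As in \cite{Ba86}, reflection positivity implies convexity. Apply (RP), with the plane $x_1=(r-2)/2$, to the bodies $h$ and $\Theta_rh$. In the limit of Lemma \ref{lem:torus} this gives
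\[
2B(r)\le B(r-2)+B(r+2)
\]
for large odd $r$. Consequently, for large odd $r_-<r<r_+$,
\[
\frac{B(r)-B(r_+)}{r_+-r}\le\Phi(r)\le\frac{B(r_-)}{r-r_-}.
\]
Suppose that $c/r\le B(r)\le C/r$. Let $r_-$ be an odd number nearest to $r/2$, and let $r_+$ be the first odd number above $2Cr/c$. The two sides are then of order $c^2/(Cr^2)$ and $C/r^2$. This completes the proof of Theorem \ref{th:spin}. \qed

\paragraph{Rotors.}
Here $-i\partial_{\theta_x}$ takes the place of $S^3_x$, and $e^{\pm i\theta_x}$ that of $S_x^\pm$. The heat kernel on the circle supplies the positive path measure and the uniqueness of the ground state. We now have $\|K_e\|=1$, which halves the bound of Lemma \ref{lem:lower}. The only argument that has to be replaced is the proof of Lemma \ref{lem:MMS}.

For rotors a stronger inequality holds. If two bodies lie on the same side of one of the planes of that lemma, or on the plane, then
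\begin{equation}\label{eq:strong}
B(h,h')\ge B(h,\Theta h').
\end{equation}
We prove this with Ginibre's variables \cite{Gin,MMS}, in the time-sliced model on a $\Theta$-symmetric region. Write $\theta_x=\varphi_x+\psi_x$ and $\theta_{x'}=\varphi_x-\psi_x$. For a site $w$ on the plane,
\begin{align*}
K_{xz}+K_{x'z'}&=2\cos(\varphi_x-\varphi_z)\cos(\psi_x-\psi_z),\\
K_{wx}+K_{wx'}&=2\cos(\theta_w-\varphi_x)\cos\psi_x ,\\
K_{xx'}&=2\cos^2\psi_x-1,\\
X_x+X_{x'}&=2\cos\varphi_x\cos\psi_x,\\
Y_x,\;Y_{x'}&=\sin\varphi_x\cos\psi_x\pm\cos\varphi_x\sin\psi_x .
\end{align*}
Bonds in the time direction have the form of the first line, or lie within the plane.

Up to a constant, the exponent of the Boltzmann weight for the field $h+h'$ is therefore a polynomial with nonnegative coefficients in sines and cosines of independent uniform angles. Every monomial in these has a nonnegative integral. So the partition function for $h+h'$ is a sum of nonnegative terms. The partition function for $h+\Theta h'$ is the same sum with some signs reversed. Since $f(\Theta h')=f(h')$, we obtain (\ref{eq:strong}).

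Infinitesimal bodies give Lemma \ref{lem:MMS}, and hence Theorem \ref{th:spin} for rotors. For point bodies of finite strength $a$, the moves that led to (\ref{eq:sandwich}) give
\[
B(a\delta_0,a\delta_x)\ge B(a\delta_0,a\delta_{re_1})\ge\frac{m(a\delta_0)^2}{72(|x|_1+3)},
\]
with $r$ the odd one of $|x|_1$ and $|x|_1+1$. Any two bodies dominate two such point bodies. The upper bound is (b). This proves Theorem \ref{th:rotor}. \qed

\section{Discussion}\label{sec:disc}
We have shown that the mechanism proposed in \cite{D07} operates in an interacting quantum system with two states per site. No body in our class is screened, and none attracts with a longer range than Newton's law allows. The mass that appears in the lower bound is the flux (\ref{eq:dreyer}), evaluated in the exact state.

The proof also shows where the slogan that propagation implies gravitation has to be qualified. Suppose a local perturbation commutes with $\sum_xS^3_x$. The computation behind (\ref{eq:cons}) then shows that its flux vanishes in every stationary state, so (\ref{eq:dreyer}) assigns it no mass. A body has to break the symmetry in order to have a flux mass. The sign of $h$ matters too. Since $\chi>0$, weak bodies that tilt $\theta$ in opposite senses have a negative binding energy. Universal attraction is thus a condition on the bodies.

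Our bounds fix the exponents in Newton's law but not the constant. We have not shown that $rB(r)$ converges, or that its limit is a universal multiple of $m^2$. For spin $\frac12$ the lower bound away from the lattice axes is proved only in linear response. In the limit $h\to\infty$ of rigid pinning, the lower bounds on the binding energy survive by monotonicity, while the upper bound is lost.

Finally, our bodies are static and are imposed on the system, much like the boundary conditions of \cite{D07}. They have no inertial mass. The equivalence principle and the Einstein equations, which are conjectured there, are not addressed by our results.

\end{document}
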